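\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Robust zero exponents and dense products]{Robust zero exponents and dense products of conservative diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every sphere of dimension $d\geq2$, and on many other homogeneous spaces, we find an open set of iterated function systems of conservative diffeomorphisms each of which has an ergodic measure with only zero Lyapunov exponents that is the product of a shift-invariant measure and the volume. This answers a question of Bochi, Bonatti and D\'iaz. We also prove that, on every closed connected manifold of dimension $d\geq 2$, some finite tuples generate a dense subgroup of the group of exact conservative diffeomorphisms, and that this property is open. On the homogeneous spaces above the same holds for subsemigroups.
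\end{abstract}
\maketitle

\section{Introduction}

Zero Lyapunov exponents can persist under perturbation. Gorodetski, Ilyashenko, Kleptsyn and Nalsky~\cite{GIKN} found open sets of iterated function systems (IFSs) on the circle having an ergodic measure with zero exponent. Bochi, Bonatti and D\'iaz~\cite{BBD} built, on every compact manifold, open sets of IFSs having an ergodic measure whose exponents all vanish. In these constructions the sequence of maps is tailored to the orbit of a point. It was asked in~\cite{BBD} whether there is an open set of conservative IFSs for which such a measure can be taken to be the product of a shift-invariant measure and the volume. A single sequence of maps must then avoid exponential growth at almost all points at once.

When the maps are chosen independently, the known results point the other way. Dolgopyat and Krikorian~\cite{DK} proved that a small perturbation of a family of rotations generating a dense subgroup of $\mathrm{SO}(d+1)$ has a non-zero exponent unless it is conjugate to rotations. See~\cite{DeW} for other isotropic manifolds, and~\cite{DD,DDZ} for the ergodic properties of these perturbations. Barrientos and Malicet~\cite{BM} showed that the extremal exponents of independent products are non-zero for an open and dense set of ergodic conservative IFSs, which they offered as a partial negative answer to the question (see also~\cite{OP}). We show that the answer is affirmative. We then prove that the products of finitely many conservative diffeomorphisms can be dense in a robust way.

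\subsection{Random products with zero exponents}
Throughout, $M$ is a closed connected manifold of dimension $d\geq2$ with a smooth probability volume $m$. All diffeomorphisms are $C^\infty$, and $\Diff_m(M)$ is the group of those preserving $m$. Let $\theta$ be the shift on $\Omega=\{1,\dots,k\}^{\mathbb Z}$. Given $f_1,\dots,f_k\in\Diff_m(M)$, set
\[
\bar f(\omega,x)=(\theta\omega,f_{\omega_0}(x)),\qquad f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}.
\]
If $\PP$ is $\theta$-invariant, then $\PP\times m$ is $\bar f$-invariant.

\begin{defi}
We call $M$ \emph{admissible} if there is a compact connected Lie group $K\subset\Diff_m(M)$ that acts transitively and preserves no non-zero vector field.
\end{defi}

Examples are the spheres $S^d$, all symmetric spaces of compact type, and all homogeneous spaces of compact connected groups with non-zero Euler characteristic.

\begin{mainthm}\label{A}
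Let $M$ be admissible and $k\geq2$. For some $r\geq1$ there is a $C^r$-open set $\mathcal U\subset\Diff_m(M)^k$, containing every $k$-tuple that generates a dense subgroup of $K$, with the following property. For each $(f_1,\dots,f_k)\in\mathcal U$ there is a $\theta$-invariant probability $\PP$, with full support and positive entropy, such that $\PP\times m$ is ergodic and
\[
\lim_{n\to\infty}\frac1n\log\sup_{x\in M}\|Df^n_\omega(x)^{\pm1}\|=0\quad\text{for $\PP$-almost every $\omega$.}
\]
In particular, all Lyapunov exponents of $\PP\times m$ vanish.
\end{mainthm}

The set $\mathcal U$ is non-empty, since a compact connected Lie group has a dense subgroup with two generators. We do not know whether such an open set exists on every manifold.

The idea of the proof is the following. Suppose that a composition of the $f_i$ is close to the identity. We repeat it many times, conjugating the copies by compositions that approximate suitable elements of $K$. Since $K$ has no invariant vector field, the errors cancel to first order, and we get a longer composition that is much closer to the identity. The measure $\PP$ is a limit of these nested words, in the spirit of~\cite{GIKN}. For this to work we must approximate $K$ by short compositions without using inverses, which is our second result.

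\subsection{Semigroups near a compact group}
Embed $M$ in a Euclidean space. If $M$ is admissible, we take the embedding to be equivariant for an orthogonal representation of $K$. Maps of $M$ and vector fields are then vector-valued functions. We denote their $C^s$ norms by $\|\cdot\|_s$, and put $|f|_s=\|f-\id\|_s$. A \emph{word} is a finite string of the $f_i$, with no inverses. We write words from right to left and identify them with the corresponding compositions. Consider the conditions:
\begin{itemize}
\item[(H1)] for every $g\in K$ there is a word $W$ with $|Wg^{-1}|_r<\delta$;
\item[(H2)] for every $i$ there is a word $\bar f_i$ with $|f_i\bar f_i|_r<\delta$.
\end{itemize}

\begin{mainthm}\label{B}
Let $M$ be admissible. There are $r_0$ and $\delta_0>0$ with the following property. If diffeomorphisms $f_1,\dots,f_k$ satisfy \textup{(H1)} and \textup{(H2)} with $(r,\delta)=(r_0,\delta_0)$, then there is a diffeomorphism $\Psi$ such that, for all $r\geq1$, all $\kappa>0$ and all small enough $\delta$, the maps $\Psi^{-1}f_i\Psi$ satisfy \textup{(H1)} and \textup{(H2)} with words of length at most $\delta^{-\kappa}$.

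In particular, the $C^\infty$-closure of the semigroup generated by $f_1,\dots,f_k$ is a group, and it contains $\Psi K\Psi^{-1}$.
\end{mainthm}

Unlike the linearization theorems of~\cite{DK,DeW}, this result makes no assumption on exponents, and the $f_i$ need not be conjugate to isometries. The proof is a KAM scheme built on the averaging of almost homomorphisms~\cite{GKR}. Cancelling errors by sums of conjugates is an idea from quantum control~\cite{VK}, used in~\cite{BG} to remove inverses from the Solovay--Kitaev theorem.

\subsection{Dense products}
Now let $M$ be arbitrary. Let $\g$ be the Lie algebra of \emph{exact} vector fields, that is, smooth fields $X$ with $\int\beta(X)\,dm=0$ for every closed $1$-form $\beta$. Let $G\subset\Diff_m(M)$ be the $C^\infty$-closure of the group generated by their flows. It contains the time-one map of every time-dependent exact field. Thus $G$ is the whole identity component of $\Diff_m(M)$ when $H^1(M;\mathbb R)=0$.

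\begin{mainthm}\label{C}
There are a finite set $\mathcal F\subset G$, an integer $r$ and $\delta>0$ with the following property. If a subgroup $\Gamma\subset\Diff_m(M)$ has an element at $C^r$-distance less than $\delta$ from each element of $\mathcal F$, then the $C^\infty$-closure of $\Gamma$ contains $G$.

Consequently, the $k$-tuples in $\Diff_m(M)$ that generate a group whose closure contains $G$ form a $C^r$-open set. For large $k$, this set accumulates at $(\id,\dots,\id)$.
\end{mainthm}

For semisimple Lie groups the corresponding fact is classical~\cite{Ku,BrG}. For groups of diffeomorphisms, commutators are known to produce elements near the identity~\cite{Gh}, and flows in the closure have been obtained by renormalizing these elements at an attracting fixed point~\cite{Na,Be,LR}. Conservative maps have no such points. We use instead a smoothing operator built from elements of $\Gamma$, inside an iteration of Solovay--Kitaev type~\cite{Ki}.

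\begin{maincor}\label{D}
If $M$ is admissible, the $k$-tuples that generate a dense subsemigroup of the identity component of $\Diff_m(M)$ form an open set. For large $k$, it accumulates at $(\id,\dots,\id)$. All these tuples satisfy the conclusion of Theorem~\ref{A}.
\end{maincor}

\subsection{Organization of the paper}
In Section~\ref{s:A} we deduce Theorem~\ref{A} from Theorem~\ref{B}, which is proved in Section~\ref{s:B}. Section~\ref{s:C} contains the proofs of Theorem~\ref{C} and Corollary~\ref{D}. Appendix~\ref{s:calc} collects estimates for compositions, and Appendix~\ref{s:des} constructs the finite subsets of $K$ that we average over.

\section{Zero exponents: Proof of Theorem~\ref{A}}\label{s:A}

\subsection{Products near the compact group}\label{ss:conv}
For a diffeomorphism $a$, let $v(a)$ be the vector field obtained by projecting $a(x)-x$ orthogonally onto $T_xM$. For $g\in K$ we have $v(gag^{-1})=g_*v(a)$ and $|gag^{-1}|_s=|a|_s$. If $g_j\in K$ and $p_j=g_1\cdots g_{j-1}$, then
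\[
(a_1g_1)\cdots(a_Ng_N)=a\,g_1\cdots g_N\qquad\text{with}\quad a=\textstyle\prod_j p_ja_jp_j^{-1}.
\]
We call $\cL=\sum_j(p_j)_*v(a_j)$ the \emph{linear part} of this product. If $\mu=\sum_j|a_j|_1$ is small, Lemma~\ref{prod} gives
\begin{equation}\label{lin}
|a|_0\leq\|\cL\|_0+C\mu^2,\qquad |a|_s\leq C_s\textstyle\sum_j|a_j|_s .
\end{equation}

Given an integer $S$ and $\eps>0$, put $\Lambda=\eps^{-4/S}$, and say that $a$ is \emph{$\eps$-small} if $|a|_0\leq\eps$ and $|a|_S\leq\eps^{-1}$. In this section and the next, $A$ stands for exponents that depend only on $M$ and $K$ and may change from line to line. We take $S$ large in terms of these exponents, and then $\eps$ small in terms of $S$. Constants depending on $S$ are thus absorbed in $\Lambda^A$. By~\eqref{interp}, an $\eps$-small map satisfies $|a|_1\leq\Lambda\eps$.

The following is proved in Appendix~\ref{s:des}. Note that the sum is not normalized.

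\begin{prop}\label{design}
For large $\Lambda$ and every $t\in[-1,1]$ there is a non-empty family $Q_t$ of at most $\Lambda^A$ elements of $K$, with repetitions allowed, such that
\[
\Big\|\sum_{z\in Q_t}z_*X-tX\Big\|_0\leq C_S\Lambda^{A-S}\|X\|_S
\]
for all vector fields $X$ and all $S$. The uniform probability on $Q_0$ tends to Haar measure as $\Lambda\to\infty$.
\end{prop}

\subsection{Nested words}
Let $\mathcal U$ be the set of tuples in $\Diff_m(M)^k$ satisfying the hypotheses of Theorem~\ref{B}. Since $K$ is compact, finitely many words suffice in (H1), so $\mathcal U$ is $C^{r_0}$-open. A closed subsemigroup of $K$ is a group, so $\mathcal U$ contains the tuples that generate a dense subgroup of $K$.

Fix a tuple in $\mathcal U$. The group $\Psi K\Psi^{-1}$ preserves $m$, and $m$ is the only $K$-invariant probability. Hence $\Psi$ preserves $m$, and we may assume that $\Psi=\id$.

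Enumerate as $\varphi_1,\varphi_2,\dots$ the functions $\xi(\omega)\zeta(x)$, where $\xi$ is the indicator of a cylinder and $\zeta$ ranges over a countable $C^0$-dense set of smooth functions with zero mean. For a word $W$ of length $|W|$, let $\omega_W$ be its periodic repetition and put
\[
\cA_i(W)(x)=\frac1{|W|}\sum_{0\leq j<|W|}\varphi_i(\bar f^j(\omega_W,x)).
\]
This function of $x$ has zero mean.

Fix $S$ large and $\eps_0$ small, and let $\eps_{n+1}=\eps_n^{3/2}$. We construct sets $\cW_n$ of at least two $\eps_n$-small words of a common length $L_n$. By Theorem~\ref{B} there are words $a=f_1\bar f_1$ and $b=f_2\bar f_2$ as close to the identity as we wish. We take $\cW_0=\{ab,ba\}$.

Given $\cW_n$, write $\eps=\eps_n$ and $N=\lceil\eps^{-1/10}\rceil$. A \emph{block} of level $n$ is a concatenation of $N$ words of $\cW_n$. By~\eqref{lin}, every block $B$ satisfies
\[
|B|_1\leq\Lambda^AN\eps,\qquad |B|_S\leq\Lambda^AN\eps^{-1}.
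\]

We first select a large family of similar blocks. By~\eqref{tail}, $v(B)$ is within $\eps^2/4$, in the $C^0$ norm, of the unit ball of a fixed space of dimension at most $\Lambda^A$. So the blocks fall into at most $\exp(\eps^{-1/20})$ classes, in each of which
\begin{equation}\label{class}
\|v(B)-v(B')\|_0\leq\eps^2.
\end{equation}
Split each class into at most $n+1$ subclasses, in each of which
\begin{equation}\label{subclass}
\|\cA_i(B)-\cA_i(B')\|_0\leq 1/j(n)\quad\text{for all } i\leq j(n).
\end{equation}
Here $j(n)\leq n$ is taken as large as possible, and $j(n)=0$ means no condition. Let $\mathcal B$ be a largest subclass.

Next we choose the spacers. By Theorem~\ref{B}, for each $z\in K$ there is a word $\phi(z)$ of length at most $\eps^{-1/20}$ with $|\phi(z)z^{-1}|_S\leq\eps^2$. Choose also a word $U_n$, possibly empty, of length at most $\eps^{-1/20}$ and with $|U_n|_S\leq\eps^2$, that contains all words of length $p$ for as large a $p$ as possible. This $p$ tends to infinity with $n$. Indeed, any fixed word $f_{i_1}\cdots f_{i_l}$ is a subword of $f_{i_1}\cdots f_{i_l}\bar f_{i_l}\cdots\bar f_{i_1}$, which is eligible for large $n$ if the $\bar f_i$ come from Theorem~\ref{B} with $\delta=\eps^3$ and $\kappa=1/100$.

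We let $\cW_{n+1}$ consist of all the words
\begin{equation}\label{word}
W=U_n\prod_{z\in Q_0}\phi(z)\,B_z\,\phi(z^{-1}),\qquad B_z\in\mathcal B,
\end{equation}
with $Q_0$ in a fixed order. They have a common length. Fix $B\in\mathcal B$. By~\eqref{class} and Proposition~\ref{design}, the linear part of~\eqref{word} satisfies
\[
\|\cL\|_0\leq\Big\|\sum_{z\in Q_0}z_*v(B)\Big\|_0+\Lambda^A\eps^2\leq\Lambda^A\eps^2 .
\]
So~\eqref{lin} gives $|W|_0\leq\Lambda^AN^2\eps^2\leq\eps^{3/2}$ and $|W|_S\leq\Lambda^AN\eps^{-1}\leq\eps^{-3/2}$. Thus $W$ is $\eps_{n+1}$-small. Moreover,
\begin{align*}
\log\#\cW_{n+1}&\geq\#Q_0\,\big(N\log\#\cW_n-2\eps^{-1/20}\big)\geq(1-3\eps^{1/20})\,\#Q_0\,N\log\#\cW_n,\\
L_{n+1}&\leq(1+3\eps^{1/20})\,\#Q_0\,NL_n .
\end{align*}
Hence $\#\cW_{n+1}\geq2$, which closes the induction, and
\begin{equation}\label{ent}
h:=\inf_n L_n^{-1}\log\#\cW_n>0 .
\end{equation}

Put $\eta_l=3\sum_{n\geq l}\eps_n^{1/20}$, so that $\sum_l\eta_l<\infty$ and $\eta_l\leq 1/2$. Consider a word of $\cW_n$, or a block of level $n$, with $n\geq l$. Unfolding~\eqref{word} exhibits in it disjoint occurrences of words of $\cW_l$. We say that a position is \emph{$l$-good} if it lies in one of them.

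\begin{lem}\label{good}
The proportion of $l$-good positions is at least $1-\eta_l$. There is $C_l$, independent of $n$, such that the composition $P$ of the letters preceding an $l$-good position satisfies $\|DP(x)^{\pm1}\|\leq C_l$ for all $x$.
\end{lem}
\begin{proof}
The spacers occupy a proportion at most $3\eps_n^{1/20}$ of~\eqref{word}, which gives the first claim. By~\eqref{lin}, the letters preceding one of the words of $\cW_n$ in a block, or in~\eqref{word}, compose to $ag$ with $g\in K$ and $|a|_1\leq\eps_n^{1/2}$. So $P$ is a product of at most one such map for each level, followed by fewer than $L_l$ letters. Since $\sum_n\eps_n^{1/2}<\infty$, the second claim follows.
\end{proof}

\begin{lem}\label{avg}
For each $i$, $\max_{W\in\cW_n}\|\cA_i(W)\|_0\to0$ as $n\to\infty$.
\end{lem}
\begin{proof}
By Lemma~\ref{good}, if $B$ is a block of level at least $l$, then $\cA_i(B)$ is within $\eta_l\|\varphi_i\|_0$ of a function whose Lipschitz constant depends only on $i$ and $l$. Therefore the functions $\cA_i(B)$, for blocks of all levels, form a relatively compact subset of $C^0(M)$. In particular they are equicontinuous, and $j(n)\to\infty$.

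In~\eqref{word}, the orbit of $x$ enters the block $B_z$ within $\eps_n^{1/2}$ of $z^{-1}x$. By equicontinuity, \eqref{subclass} and Proposition~\ref{design}, we have uniformly in $W$ and $x$
\[
\cA_i(W)(x)=\frac1{\#Q_0}\sum_{z\in Q_0}\cA_i(B)(z^{-1}x)+o(1)=\int\cA_i(B)\,dm+o(1)=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Let $\PP_n$ be the law of an independent concatenation of uniformly chosen words of $\cW_n$, with the origin placed uniformly within a word. It is $\theta$-invariant, and its entropy is at least $h$ by~\eqref{ent}. Let $\PP_\infty$ be an accumulation point of $(\PP_n)$. By upper semicontinuity, it has entropy at least $h$.

The set of sequences whose position $0$ lies in an occurrence of a word of $\cW_l$ is clopen. By Lemma~\ref{good}, its $\PP_\infty$-measure is at least $1-\eta_l$. The Borel--Cantelli lemma shows that $\PP_\infty$-almost every $\omega$ has the following property:
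\begin{itemize}
\item[$(*)$] for all large $n$, $\omega$ spells a word of $\cW_n$ on some interval $I_n\ni0$.
\end{itemize}
Let $\PP$ be an ergodic component of $\PP_\infty$ with positive entropy for which $(*)$ holds almost surely. Since $0\in I_n$ and $|I_n|\to\infty$, Birkhoff averages over $I_n$ converge almost everywhere to the usual Birkhoff limits, both for $\theta$ and for $\bar f$.

\emph{Support.} Every word $u$ occurs in all words of $\cW_l$ for some $l$. Its frequency in $I_n$ is then at least $(1-\eta_l)/L_l$. So the cylinder of $u$ has positive measure.

\emph{Ergodicity.} By Lemma~\ref{avg}, the Birkhoff limit of each $\varphi_i$ is zero $(\PP\times m)$-almost everywhere. Functions of $\omega$ alone have constant Birkhoff limits. These two kinds of functions span a dense subspace of $L^1(\PP\times m)$, so $\PP\times m$ is ergodic.

\emph{Exponents.} Let $\Theta_T(\omega)=\log\sup_x\max_\pm\|Df^T_\omega(x)^{\pm1}\|\geq0$. If the positions $j$ and $j+T$ of $I_n$ are both $l$-good, Lemma~\ref{good} gives $\Theta_T(\theta^j\omega)\leq2\log C_l$. Letting $n\to\infty$, we get
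\[
\PP\{\Theta_T\leq2\log C_l\}\geq1-2\eta_l\quad\text{for all $T$ and $l$.}
\]
Hence $\Theta_T/T\to0$ in probability, and almost surely by the subadditive ergodic theorem. This proves Theorem~\ref{A}.\qed

\section{Semigroups near a compact group: Proof of Theorem~\ref{B}}\label{s:B}

We keep the conventions of \S\ref{ss:conv}. An \emph{approximation} of length $\ell$ consists of words
\[
\phi(g)=e_g\,g\quad(g\in K)\qquad\text{and}\qquad a_i=f_i\bar f_i\quad(1\leq i\leq k),
\]
all of length at most $\ell$, with $\phi$ Borel. Let $\Xi_s$ be the supremum of the numbers $|e_g|_s$ and $|a_i|_s$. It is finite, since only finitely many words are involved.

\begin{prop}\label{kam}
There are $A$ and $S_0\geq16A$ such that the following holds for all $S\geq S_0$ and $\eps\leq\eps(S)$. Given an approximation of length $\ell$ with $\Xi_0\leq\eps$ and $\Xi_S\leq\eps^{-1}$, there are a diffeomorphism $\psi$ and an approximation for the maps $\psi^{-1}f_i\psi$, of length at most $\Lambda^A\ell$, such that for all $s$
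\[
|\psi|_s\leq C_s\Xi_s,\qquad \Xi'_0\leq\eps^{3/2},\qquad \Xi'_s\leq C_s\Lambda^A\Xi_s .
\]
The constants $C_s$ do not depend on $S$.
\end{prop}

We prove this in two steps and iterate it in a third.

\subsection{Step 1: Real multiples of errors}
A \emph{chain} is a formal product of pieces, each equal to some $\phi(g)$ or some $a_i$. It is \emph{closed} if the product of its elements $g$ is the identity. Each chain $c$ has a linear part $\cL(c)$, and $\cL(cc')=\cL(c)+\cL(c')$ when $c$ is closed. We write $\approx$ for equality up to $\Lambda^A\eps^3$ in the $C^0$ norm.

\begin{lem}\label{mult}
For every closed chain $c$ with at most three pieces and every $t\in[-1,1]$, there is a closed chain $c^{(t)}$ with at most $\Lambda^A$ pieces such that $\cL(c^{(t)})\approx t\cL(c)$.
\end{lem}
\begin{proof}
For a closed chain $c$, put $Q_t[c]=\prod_{z\in Q_t}\phi(z)\,c\,\phi(z^{-1})$. Let $o_t$ be the result when $c$ is empty. If $c$ has at most $\Lambda^A$ pieces, then $\|\cL(c)\|_S\leq\Lambda^A\eps^{-1}$. Since $\Lambda^{-S}=\eps^4$, Proposition~\ref{design} gives
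\[
\cL(Q_t[c])=\sum_{z\in Q_t}z_*\cL(c)+\cL(o_t)\approx t\cL(c)+\cL(o_t).
\]
The term $\cL(o_t)$ is the price of having no exact inverses. It can be made to cancel itself: the chain $c^-=Q_{-1}[c\,o_{-1}]$ satisfies
\[
\cL(c^-)\approx-\cL(c)-\cL(o_{-1})+\cL(o_{-1})=-\cL(c).
\]
Now take $c^{(t)}=Q_t[c]\,(o_t)^-$.
\end{proof}

\subsection{Step 2: Proof of Proposition~\ref{kam}}
Put $E_g=v(e_g)$ and $Z=\int_KE_h\,dh$. Fix $g\in K$ and consider the closed chains
\[
\sigma_h=\phi(gh)\,\phi((gh)^{-1}),\qquad \tau_h=\phi(g)\,\phi(h)\,\phi((gh)^{-1}).
\]
The difference $Y(h)=\cL(\sigma_h)-\cL(\tau_h)$ equals $E_{gh}-E_g-g_*E_h$. Hence
\[
\int_KY(h)\,dh=Z-g_*Z-E_g .
\]
By~\eqref{tail}, $Y(h)\approx\Pi_\Lambda Y(h)$, and $\Pi_\Lambda$ has rank at most $\Lambda^A$. By Carath\'eodory's theorem there is a convex combination, with at most $\Lambda^A$ terms, such that $\sum_lt_lY(h_l)\approx\int Y(h)\,dh$. By Lemma~\ref{mult}, the chain
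\[
\phi'(g)=\Big(\prod_l\sigma_{h_l}^{(t_l)}\,\tau_{h_l}^{(-t_l)}\Big)\phi(g)
\]
has at most $\Lambda^A$ pieces and linear part $\approx Z-g_*Z$. Similarly, $a_i'=a_i\,a_i^{(-1)}$ has linear part $\approx0$, and it is again a word of the form $f_i\bar f_i'$.

Let $\psi(x)$ be the point of $M$ nearest to $x+Z(x)$. Then $|\psi^{\pm1}|_s\leq C_s\Xi_s$ and $\|v(\psi^{\pm1})\mp Z\|_0\leq\Lambda^A\eps^2$. The linear parts of $\psi^{-1}\phi'(g)\psi$ and $\psi^{-1}a_i'\psi$ therefore have $C^0$ norm at most $\Lambda^A\eps^2$. By~\eqref{lin}, these words satisfy
\[
\Xi'_0\leq\Lambda^A\eps^2\leq\eps^{3/2},\qquad \Xi'_s\leq C_s\Lambda^A\Xi_s.
\]
For a given word these bounds are closed conditions on $g$, so $\phi'$ can be chosen Borel.\qed

\subsection{Step 3: Proof of Theorem~\ref{B}}
Take $r_0=S_0$ and $\delta_0=\eps_0$ small, and let $\eps_{n+1}=\eps_n^{3/2}$. The hypotheses provide an approximation with $\Xi_{S_0}\leq\eps_0$. At stage $n$ we apply Proposition~\ref{kam} with $\eps=\eps_n$ and $S=S_n$, where $S_n$ is the largest integer in $[S_0,S_0+n]$ for which its hypotheses hold.

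Since $\Lambda^A\leq\eps_n^{-1/4}$, we have $\Xi^{(n+1)}_s\leq C_s\eps_n^{-1/4}\Xi_s^{(n)}$ for every $s$. For $s=S_0$ this preserves the bound $\Xi^{(n)}_{S_0}\leq\eps_n^{-1}$, so the process never stops. For any fixed $s$ it gives $\Xi_s^{(n)}\leq\eps_n^{-1}$ for all large $n$. Hence $S_n\to\infty$, and the lengths satisfy
\[
\ell_n\leq\ell_0\prod_{j<n}\eps_j^{-4A/S_j}=\eps_n^{-o(1)}.
\]
Interpolating between $\Xi_0^{(n)}$ and $\Xi_{4s}^{(n)}$, we get $\Xi_s^{(n)}\leq C_s\eps_n^{1/2}$ for large $n$.

By Lemma~\ref{prod}, the products $\psi_0\psi_1\cdots\psi_n$ converge in $C^\infty$ to a diffeomorphism $\Psi$, and the tails $\psi_n\psi_{n+1}\cdots$ are within $C_s\eps_n^{1/2}$ of the identity in $C^s$. Thus, for the maps $\Psi^{-1}f_i\Psi$ and large $n$, the words of stage $n$ satisfy (H1) and (H2) with $\delta=C_r\eps_n^{1/2}$. As $\eps_{n+1}=\eps_n^{3/2}$ and $\ell_n=\eps_n^{-o(1)}$, this proves the first assertion. The second follows, because (H2) with $\delta\to0$ puts each $f_i^{-1}$ in the closure of the semigroup.\qed

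\section{Dense products: Proof of Theorem~\ref{C}}\label{s:C}

Fix a Riemannian metric with volume $m$. It identifies $\g$ with the space of smooth coexact $1$-forms. We define the norms of $H^s$ by powers of $1+\Delta$, where $\Delta$ is the Hodge Laplacian, and let $\g^s$ be the closure of $\g$ in $H^s$. We use the following standard facts.
\begin{itemize}
\item $\g$ is invariant under $\Diff_m(M)$ and contains the bracket of any two divergence-free fields.
\item A divergence-free field on a coordinate ball agrees on any smaller ball with an element of $\g$.
\item Each continuous functional on $\g$ has the form $X\mapsto\int\beta(X)\,dm$ for a distributional $1$-form $\beta$, and it is zero exactly when $d\beta=0$.
\end{itemize}

\subsection{Step 1: Decomposition of vector fields}
The first lemma is classical~\cite{Li}. We include the short proof.

\begin{lem}\label{perfect}
For each $q\geq2$, the brackets $[X_1,[X_2,\dots,X_q]]$ with $X_i\in\g$ span a dense subspace of $\g$.
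\end{lem}
\begin{proof}
By continuity of the bracket it suffices to treat $q=2$. Suppose that $\beta$ annihilates $[\g,\g]$, and put $\alpha=d\beta$. For $X\in\g$, the Lie derivative $L_X\beta$ annihilates $\g$, so $L_X\alpha=0$. In a volume-preserving chart, $\alpha$ therefore has constant coefficients and is invariant under $\mathrm{SL}(d,\mathbb R)$. If $d\geq3$, this forces $\alpha=0$. If $d=2$, then $\alpha$ is zero or nowhere vanishing, and the latter is impossible for an exact form on a closed surface. The Hahn--Banach theorem concludes the proof.
\end{proof}

Any non-zero covector is contracted by a large factor under the time-one map of a suitable exact field, linear and hyperbolic in a chart. By compactness there are time-one maps $w_1,\dots,w_J$ of exact fields such that
\begin{equation}\label{contract}
\min_j|w_j^*\xi|\leq|\xi|/4\qquad\text{for all }\xi\in T^*M .
\end{equation}
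Fix $L\geq2$ that bounds $\|Dw_j^{\pm1}\|$ and serves in Lemma~\ref{taylor}(d) for all $C^1$-small perturbations of the $w_j$.

\begin{lem}\label{dec}
For each large integer $s$ there are a finite-dimensional space $F\subset\g$ and $C>0$ such that every $X$ in the unit ball of $\g^s$ can be written as
\[
X=X_0+\sum_{j=1}^J(w_j)_*X_j,\qquad X_0\in F,\quad X_j\in\g^s,
\]
with $\|X_0\|_{H^s}\leq C$ and $\sum_{j\geq1}\|X_j\|_{H^s}\leq3^{-s}$.
\end{lem}
\begin{proof}
The set of such sums is convex and weakly compact. By the Hahn--Banach theorem it suffices to show that, in the dual norm of $\g^s$,
\begin{equation}\label{dual}
\|\beta\|_*\leq C\|\beta|_F\|_*+3^{-s}\max_j\|w_j^*\beta\|_* .
\end{equation}
Let $\alpha=d\beta$. By Hodge theory, $\|\beta\|_*$ and $\|\alpha\|_{H^{-s-1}}$ are comparable, with constants independent of $s$.

We have $\sum_j\|w_j^*\alpha\|^2_{H^{-s-1}}=\langle P\alpha,\alpha\rangle$, where $P=\sum_j(w_j^*)^{-1\,\prime}(1+\Delta)^{-s-1}w_j^*$ and $(w_j^*)^{-1\,\prime}$ denotes the $L^2$-adjoint of $w_j^*$. This is a pseudodifferential operator of order $-2s-2$. By~\eqref{contract}, its principal symbol is at least $L^{-4}16^{s+1}|\xi|^{-2s-2}$. G\aa rding's inequality gives
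\[
\sum_j\|w_j^*\alpha\|^2_{H^{-s-1}}\geq\tfrac12L^{-4}16^{s+1}\|\alpha\|^2_{H^{-s-1}}-C_s\|\alpha\|^2_{H^{-s-2}}.
\]
Let $F$ be spanned by the coexact eigenforms with eigenvalue at most $\lambda$. Then $\|\alpha\|_{H^{-s-2}}\leq\|\beta|_F\|_*+\lambda^{-1/2}\|\alpha\|_{H^{-s-1}}$. For large $\lambda$ we obtain
\[
\max_j\|w_j^*\beta\|_*+C_s'\|\beta|_F\|_*\geq c_04^s\|\beta\|_*,
\]
with $c_0>0$ independent of $s$. This implies~\eqref{dual} for large $s$.
\end{proof}

\subsection{Step 2: Approximation by conjugates of brackets}
We fix the following data, in this order.
\begin{itemize}
\item The number $c=4\log_2L$ and an integer $q\geq96c+9$.
\item An integer $s>2q+d$ for which Lemma~\ref{dec} holds and $2^{s/2}\geq L$. We put $\sigma=s+2q$, so that $\sigma+1\leq2s$.
\item Fields $V_1,\dots,V_D\in\g$ that span every tangent space and have the following property. Let $Y_a=[V_{a_1},[V_{a_2},\dots,V_{a_q}]]$ for $a\in\{1,\dots,D\}^q$. Then each $X_0$ as in Lemma~\ref{dec} is within $3^{-s}$, in $H^s$, of a combination of the $Y_a$ with uniformly bounded coefficients. Such fields exist by Lemma~\ref{perfect}.
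\item A small number $\eta>0$.
\end{itemize}

Let $\Gamma\subset\Diff_m(M)$ be a group containing elements $w_j'$ that are $\eta$-close to $w_j$ in $C^{s+1}$, and put $w_0'=\id$. An \emph{$\eps$-frame} is a family $\gamma_1,\dots,\gamma_D\in\Gamma$ with
\[
\|\eps^{-1}(\gamma_i-\id)-V_i\|_\sigma\leq\eta .
\]
For an $\eps$-frame we put $U_i=\eps^{-1}v(\gamma_i)$ and $\Xi_p=1+\max_i|\gamma_i|_p$.

Since $\gamma_i$ has Jacobian one, $\|\operatorname{div}U_i\|_{\sigma-1}\leq C\eps$. So $U_i$ is within $C\eps$, in $H^\sigma$, of its divergence-free part. Let $Y_a'\in\g$ be the iterated brackets of these divergence-free parts. Then $\|Y'_a-Y_a\|_{H^s}\leq C(\eta+\eps)$. By Lemma~\ref{taylor}(a), iterated commutators of the $\gamma_i$ give elements $y_a\in\Gamma$ with
\begin{equation}\label{ya}
\|\eps^{-q}(y_a-\id)-Y_a'\|_1\leq C\eps,\qquad |y_a^{\pm1}|_p\leq C_p\Xi_p .
\end{equation}

\begin{lem}\label{rep}
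If $\eta$ and $\eps$ are small, then for all $X\in\g$ and $n\geq1$ there is a field
\[
T=\sum_{w,a}c_{w,a}\,w_*Y_a'\qquad\text{with}\qquad \sum_{w,a}|c_{w,a}|\leq C\|X\|_{H^s},\quad\|T-X\|_0\leq C2^{-sn/2}\|X\|_{H^s},
\]
where $w$ ranges over the products of $n$ of the $w_j'$, $0\leq j\leq J$.
\end{lem}
\begin{proof}
For small $\eta$, the map $(w_j')^{-1}w_j$ is $C^{s+1}$-close to the identity, so it acts on $\g^s$ with norm at most $2$. By Lemma~\ref{dec} and the choice of the $V_i$, every $X$ in the unit ball of $\g^s$ can thus be written as
\[
X=\sum_ac_aY_a'+\sum_{j=0}^J(w_j')_*X_j',\qquad\sum_a|c_a|\leq C,\quad\sum_j\|X_j'\|_{H^s}\leq4\cdot3^{-s}\leq2^{-s}.
\]
Here $X_0'$ collects the error made in replacing $X_0$ by $\sum c_aY'_a$. Decompose each $X'_j$ in the same way, and continue for $n$ rounds in all. The remainder is $\sum_ww_*X_w$ with $\sum_w\|X_w\|_{H^s}\leq2^{-sn}$. Its $C^0$ norm is at most $CL^n2^{-sn}\leq C2^{-sn/2}$.
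\end{proof}

\subsection{Step 3: Smoothing inside the group}
The field $T$ is close to $X$ only in $C^0$. We improve this by averaging along the frame.

\begin{prop}\label{syn}
For each integer $\rho\geq\sigma$ there are $\kappa>0$ and $p_0$ such that, for each $X\in\g$, there are $C$ and $R_0$ with the following property. Suppose that an $\eps$-frame and a number $R$ satisfy
\[
\Xi_{p_0}\leq\eps^{-1},\qquad\max\big\{R_0,\ \max_i\|U_i\|_{\rho+3}^2\big\}\leq R\leq\eps^{-\kappa}.
\]
Put $\eps'=\eps^{q-1/2}$. Then there is $\gamma\in\Gamma$ such that
\[
\|(\gamma-\id)/\eps'-X\|_\rho\leq CR^{-1/2},\qquad|\gamma|_p\leq C_p\,\eps^{-3/2}R^{cp(\rho+1)/s}\,\Xi_p\quad\text{for all }p\geq1.
\]
The constants $C$ and $R_0$ depend on $\Gamma$ only through a bound for the $C^{p_0}$ norms of the $w_j'$, and $C_p$ only through a bound for their $C^{\max\{p,p_0\}}$ norms.
\end{prop}

\begin{proof}
In this proof $A$ stands for exponents depending only on $\rho$ and the fixed data.

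\emph{The smoothing operator.} Let $\phi_i^t$ be the flow of $U_i$, and let $\chi$ be a smooth probability density with compact support in $(0,1)^D$. Define
\[
\Phi_t=\phi_1^{t_1/R}\circ\dots\circ\phi_D^{t_D/R},\qquad\cS Y=\int\chi(t)\,(\Phi_t)_*Y\,dt .
\]
We claim that
\begin{equation}\label{smooth}
\|\cS Y-Y\|_{\rho+1}\leq CR^{-1/2}\|Y\|_{\rho+2},\qquad\|\cS Y\|_j\leq CR^j\|Y\|_0\quad(j\leq\rho+1).
\end{equation}
The first bound holds because $|\Phi_t^{\pm1}|_{\rho+2}\leq CR^{-1}\max_i\|U_i\|_{\rho+2}\leq CR^{-1/2}$.

For the second, dilate a chart centred at a point $x_0$ by the factor $R$. On a ball of fixed size, the fields $U_i/R$ become $CR^{-1/2}$-close in $C^{\rho+3}$ to the constant fields $U_i(x_0)$. So the map $(t,z)\mapsto\Phi_t^{-1}(z)$ is $C^{\rho+3}$-close to $z-\sum_it_iU_i(x_0)$. For small $\eta$, some $d$ of the vectors $U_i(x_0)$ are uniformly independent. Change variables from the corresponding $d$ coordinates of $t$ to $y=\Phi_t^{-1}(z)$, and integrate out the others. This gives $\cS Y(z)=\int k(z,y)Y(y)\,dy$, with a kernel that has bounded support and bounded $C^{\rho+1}$ norm. Undoing the dilation proves the claim.

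Let $n$ be the least integer with $2^{-sn/2}\leq R^{-\rho-1}$, and let $T$ be given by Lemma~\ref{rep}. Applying~\eqref{smooth} to $X$ and to $T-X$, we get
\begin{equation}\label{ST}
\|\cS T-X\|_\rho\leq CR^{-1/2},\qquad\|\cS T\|_{\rho+1}\leq C .
\end{equation}
Note also that $L^{2pn}\leq C_pR^{cp(\rho+1)/s}$, that $T$ has at most $R^A$ terms, and that $\|w_*Y'_a\|_1\leq R^A$ for each of them.

\emph{The group element.} Put $\tau=1/(2D+2)$ and $N=\lceil\eps^{-\tau}\rceil$, and let $t$ range over $\{0,1/N,\dots,(N-1)/N\}^D$. By Lemma~\ref{taylor}(b), the element
\[
h_t=\gamma_1^{\lfloor t_1/(R\eps)\rfloor}\cdots\gamma_D^{\lfloor t_D/(R\eps)\rfloor}\in\Gamma
\]
satisfies $\|h_t-\Phi_t\|_1\leq C\eps$. By Lemma~\ref{prod}, $|h_t^{\pm1}|_2\leq C$ and $|h_t^{\pm1}|_p\leq C_p\eps^{-1}\Xi_p$.

Let $k_{t,w,a}$ be the number $\eps^{-1/2}N^{-D}\chi(t)c_{w,a}$ rounded towards zero to an integer, and set
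\[
\gamma=\prod_{t,w,a}\big(h_tw\,y_a\,w^{-1}h_t^{-1}\big)^{k_{t,w,a}}.
\]
There are at most $C\eps^{-1/2}$ factors, counted with multiplicity. By~\eqref{ya} and Lemma~\ref{taylor}(c), each conjugate $u=h_twy_aw^{-1}h_t^{-1}$ satisfies
\[
|u|_1\leq R^A\eps^q,\qquad\|\eps^{-q}v(u)-(\Phi_t)_*w_*Y_a'\|_0\leq R^A\eps .
\]
By~\eqref{comp} and Lemma~\ref{taylor}(d), it also satisfies $|u^{\pm1}|_p\leq C_pL^{2pn}\eps^{-1}\Xi_p$. Lemma~\ref{prod} now gives the stated bound on $|\gamma|_p$.

Let $Z=(\gamma-\id)/\eps'$. By Lemma~\ref{prod} again,
\[
\|Z-\cS T\|_0\leq R^A\big(N^{-1}+N^D\eps^{1/2}+\eps+\eps'\big)\leq R^A\eps^\tau .
\]
The four terms come from the Riemann sum, the rounding, the error in each factor, and the quadratic error in the product.

In particular $\|Z\|_0\leq C$ if $\kappa$ is small. Interpolating with the bound on $|\gamma|_{p_0}$, we get $\|Z\|_{\rho+1}\leq CR^A\eps^{-(q+2)(\rho+1)/p_0}$, with $A$ independent of $p_0$. Choose $p_0$ so that $(q+2)(\rho+1)/p_0\leq\tau/(2\rho+2)$. Interpolating between $C^0$ and $C^{\rho+1}$, and using~\eqref{ST}, we obtain
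\[
\|Z-\cS T\|_\rho\leq CR^A\eps^{\tau/(2\rho+2)}\leq CR^{-1}
\]
for small $\kappa$. Together with~\eqref{ST}, this proves the proposition.
\end{proof}

\subsection{Step 4: Proof of Theorem~\ref{C}}
We apply Proposition~\ref{syn} with $\rho=\sigma$, $X=V_1,\dots,V_D$ and $R=R_1+\max_i\|U_i\|^2_{\sigma+3}$. Here $R_1\geq R_0$ is a constant with $CR_1^{-1/2}\leq\eta$. Whenever its hypotheses hold, the proposition turns an $\eps$-frame into an $\eps'$-frame.

The fields $U_i$ are bounded in $C^\sigma$. For $p\geq2\sigma$, interpolation between $C^\sigma$ and $C^p$ therefore gives
\begin{equation}\label{R}
R\leq C_p(\eps^{-1}\Xi_p)^{12/p}.
\end{equation}
Since $\sigma+1\leq2s$ and $q-1/2\geq4(24c+2)$, the new frame satisfies
\begin{equation}\label{rec}
\Xi_p'\leq C_p(\eps^{-1}\Xi_p)^{24c+2}\leq C_p(\eps^{-1}\Xi_p)^{(q-1/2)/4}.
\end{equation}

Fix an integer $r\geq\max\{p_0,2\sigma,25/\kappa\}$, and then a small $\eps_0$. If $\eps\leq\eps_0$ and $\Xi_r\leq\eps^{-1}$, then $R\leq\eps^{-\kappa}$ by~\eqref{R}, so the proposition applies. Moreover, $\Xi'_r\leq C_r(\eps')^{-1/2}\leq(\eps')^{-1}$ by~\eqref{rec}. So the construction can be repeated forever.

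Let $\mathcal F$ consist of the $w_j$ and the time-one maps of the fields $\eps_0V_i$. If $\delta$ is small, any $\Gamma$ as in the theorem contains suitable $w_j'$ and an $\eps_0$-frame with $\Xi_r\leq\eps_0^{-1}$. It therefore contains $\eps_n$-frames for all $n$, where $\eps_{n+1}=\eps_n^{q-1/2}$.

Fix any $p\geq2\sigma$, and write $\Xi_p^{(n)}=\eps_n^{-b_n}$. By~\eqref{rec}, $b_{n+1}\leq(1+b_n)/4+o(1)$. Hence $\Xi_p^{(n)}\leq\eps_n^{-1}$ for large $n$. As $p$ is arbitrary, interpolation shows that every fixed norm of the fields $U_i^{(n)}$ is at most $\eps_n^{-o(1)}$.

Now let $X\in\g$ and $\rho\geq\sigma$ be arbitrary. For large $n$, Proposition~\ref{syn} applies to the $\eps_n$-frame with $R=\eps_n^{-\kappa(\rho)}$. We get $g_n\in\Gamma$ with $(g_n-\id)/\eps_{n+1}\to X$ in $C^\rho$. The powers $g_n^{\lfloor1/\eps_{n+1}\rfloor}$ converge uniformly to the time-one map of $X$, by Lemma~\ref{taylor}(b). They are bounded in $C^\rho$, by Lemma~\ref{prod} applied to boundedly many groups of consecutive factors. So they converge in $C^{\rho-1}$. Since $\rho$ and $X$ are arbitrary, the closure of $\Gamma$ contains $G$.

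If a tuple generates a group whose closure contains $G$, then finitely many products of its members and their inverses approximate $\mathcal F$. This persists under $C^r$-small perturbations. Finally, $\mathcal F$ consists of the time-one maps of finitely many fields $X_1,\dots,X_k\in\g$. For every $N$, the time-one maps of $X_1/N,\dots,X_k/N$ generate a group containing $\mathcal F$.\qed

\subsection{Proof of Corollary~\ref{D}}
Harmonic $1$-forms for a $K$-invariant metric are $K$-invariant, so they vanish. Hence $H^1(M;\mathbb R)=0$, and $G$ is the identity component of $\Diff_m(M)$.

Suppose that a tuple generates a dense subsemigroup of $G$. Then it satisfies the hypotheses of Theorem~\ref{B}, and its words approximate $\mathcal F$. Both properties hold for all nearby tuples. For those, the closure of the semigroup is a group by Theorem~\ref{B}, and this group is $G$ by Theorem~\ref{C}. They all lie in the set $\mathcal U$ of Section~\ref{s:A}. The time-one maps of the fields $\pm X_j/N$ give examples near the identity.\qed

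\appendix
\section{Estimates for compositions}\label{s:calc}

We use the standard inequalities (see~\cite[Appendix~A]{Ho})
\begin{gather}
\|u\|_j\leq C\|u\|_a^{1-t}\|u\|_b^t\qquad\text{for } j=(1-t)a+tb,\ \ 0\leq t\leq1,\label{interp}\\
\|u\circ f\|_s\leq C_s\big(\|u\|_s\|f\|_1^s+\|u\|_1\|f\|_s\big)\qquad\text{for } s\geq1.\label{comp}
\end{gather}
When $|f|_1$ is small, we also have $|f^{-1}|_s\leq C_s|f|_s$ and $\|f-\id-v(f)\|_s\leq C_s|f|_0|f|_s$.

On a closed Riemannian manifold of dimension $d$, let $\Pi_\Lambda$ be the projection onto the eigenfunctions of the Laplacian with eigenvalue at most $\Lambda^2$. We apply it componentwise to vector-valued functions. Weyl's law and the Sobolev embedding give
\begin{equation}\label{tail}
\operatorname{rank}\Pi_\Lambda\leq C\Lambda^d,\qquad\|u-\Pi_\Lambda u\|_0\leq C_s\Lambda^{d-s}\|u\|_s .
\end{equation}

\begin{lem}\label{prod}
If $\mu=\sum_j|g_j|_1$ is smaller than a fixed constant, then $g=g_1\cdots g_N$ satisfies
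\[
|g|_s\leq C_s\sum_j|g_j|_s,\qquad\Big\|g-\id-\sum_jv(g_j)\Big\|_0\leq C\mu^2,
\]
with constants independent of $N$.
\end{lem}
\begin{proof}
Let $P_j=g_j\cdots g_N$ and $u_j=g_j-\id$, so that $P_j=P_{j+1}+u_j\circ P_{j+1}$. We have $\|DP_j\|\leq2$ and $|P_j|_0\leq\sum_i|g_i|_0\leq\mu$. For $s\geq1$, \eqref{comp} gives
\[
|P_j|_s\leq(1+C_s|g_j|_1)\,|P_{j+1}|_s+C_s|g_j|_s,
\]
and the first bound follows by iteration. For the second, sum the inequalities $\|u_j\circ P_{j+1}-v(g_j)\|_0\leq C|g_j|_1\mu$.
\end{proof}

\begin{lem}\label{taylor}
The following estimates hold.
\begin{enumerate}
\item[(a)] If $|g|_{j+2}\leq a$ and $|h|_{j+2}\leq b$ with $a,b$ small, then
\[
\|ghg^{-1}h^{-1}-\id-[v(h),v(g)]\|_j\leq C_j\,ab(a+b).
\]
\item[(b)] If $|g|_4\leq C\eps$ and $\phi^t$ is the flow of $v(g)/\eps$, then $\|g^j-\phi^{j\eps}\|_1\leq C'\eps$ for $0\leq j\leq1/\eps$.
\item[(c)] If $|g|_1$ is small and $f$ is any diffeomorphism, then
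\[
|fgf^{-1}|_1\leq C\|f\|_2\|f^{-1}\|_1|g|_1,\qquad\|fgf^{-1}-\id-f_*v(g)\|_0\leq C\|f\|_2|g|_0^2 .
\]
\item[(d)] Given finitely many diffeomorphisms, every product $w$ of $n$ of them satisfies $\|w^{\pm1}\|_p\leq C_pL^{pn}$ for $p\geq 1$. Here $L$ depends only on the $C^1$ norms, and $C_p$ on the $C^p$ norms, of these maps and their inverses.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $u=g-\id$ and $u'=h-\id$. Then $gh-hg=(u\circ h-u)-(u'\circ g-u')$. Expand both differences by Taylor's formula and compose with $(hg)^{-1}$. For (b), sum the one-step errors $\|g-\phi^\eps\|_1\leq C'\eps^2$, using that all the iterates are bounded in $C^2$. For (c), expand $fgf^{-1}-\id=(f\circ g-f)\circ f^{-1}$. Part (d) follows by induction on $p$. In the $p$-th derivative of $f\circ w$, the $p$-th derivative of $w$ appears only multiplied by $Df$. The other terms involve products of lower derivatives of $w$, of total order at most $p$.
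\end{proof}

\section{Designs on the compact group}\label{s:des}

We prove Proposition~\ref{design} by the degree argument of Bondarenko, Radchenko and Viazovska~\cite{BRV}. Give $K$ a bi-invariant metric. Let $\mathcal P$ be the span of the real eigenfunctions of the Laplacian with eigenvalue in $(0,\Lambda^2]$. There are $a\geq1$ and $\lambda_1>0$ such that, for large $\Lambda$, every $u$ in the $L^2$ unit sphere of $\mathcal P$ satisfies $\|u\|_2\leq\Lambda^a$ (in the $C^2$ norm) and $\int|\nabla u|^2\geq\lambda_1$.

Partition $K$ into small cells, and place in each a number of points roughly proportional to its measure. This gives points $x_1,\dots,x_N$, with $\Lambda^{6a}\leq N\leq\Lambda^A$, such that
\[
\Big|\frac1N\sum_ih(x_i)-\int h\Big|\leq\Lambda^{-6a}\|h\|_1\quad\text{for all }h\in C^1(K).
\]
For $u\in\mathcal P$, put $z_i(u)=\exp_{x_i}(\Lambda^{-4a}\nabla u(x_i))$. Let $F(u)\in\mathcal P^*$ be the functional $h\mapsto\sum_ih(z_i(u))-t\,h(e)$, where $e$ is the identity of $K$. On the unit sphere, Taylor's formula gives
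\[
\frac1NF(u)(u)\geq\frac1N\sum_i\Big(u(x_i)+\Lambda^{-4a}|\nabla u(x_i)|^2\Big)-C\Lambda^{-5a}\geq\lambda_1\Lambda^{-4a}-C'\Lambda^{-5a}>0 .
\]
By Brouwer's theorem, the continuous map $F$ vanishes at some $u$ in the unit ball. Let $Q_t=(z_i(u))_i$. Then $\sum_{z\in Q_t}h(z)=t\,h(e)$ for all $h\in\mathcal P$. For $t=0$ this gives the convergence to Haar measure.

By~\eqref{tail} on $K$, every smooth $h$ with zero mean satisfies
\[
\Big|\sum_{z\in Q_t}h(z)-t\,h(e)\Big|\leq C_S\Lambda^{A-S}\|h\|_S .
\]
Apply this to the components of $h(z)=(z_*X)(x)$, for each $x\in M$. Their means vanish, because $\int_Kz_*X\,dz$ is an invariant vector field.\qed

\end{document}
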